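\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coz}{coz}
\DeclareMathOperator{\Coz}{Coz}
\DeclareMathOperator{\cl}{cl}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1.} \emph{#2}\par\smallskip}

\title{\textbf{$P$-points and Esakia spectra of rings of continuous functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that the prime spectrum of the ring $C(X)$ is an Esakia space if
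and only if the completely regular space $X$ is obtained from a $P$-space by
adjoining finitely many points of its Stone-\v{C}ech compactification. This
solves a problem of Bezhanishvili and Tressl, previously settled for metrizable
spaces and for compact spaces. The result is derived from an algebraic
characterization valid for every ring of fractions of a ring of continuous
functions. It is also shown that, when the spectrum is an Esakia space, it
determines the realcompactification of $X$.
\end{abstract}

\section{Introduction}

Let $X$ be a completely regular Hausdorff space. We write $C(X)$ for the ring of
continuous real-valued functions on $X$, and $C^*(X)$ for the subring of bounded
ones. For a commutative ring $A$, the compact open subsets of the prime spectrum
$\Spec A$ form a bounded distributive lattice $\LL(A)$. By Stone duality this
lattice carries the same information as the space $\Spec A$ (see \cite{DST}).
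The spectrum is called an \emph{Esakia space} when $\LL(A)$ is a Heyting algebra.

Several properties of the lattice $\LL(C(X))$ correspond to familiar properties
of $X$. It is Boolean exactly when $X$ is a $P$-space. Bezhanishvili and Tressl
proved that it is pseudocomplemented exactly when $X$ is basically disconnected
(\cite[5.6]{BT}). Being a Heyting algebra lies between these two conditions, and
they posed the problem of characterizing the completely regular spaces $X$ for
which $\Spec C(X)$ is an Esakia space.

Two cases have been settled. A metrizable space has this property only if it is
discrete (\cite[5.9]{BT}). The compact case was left open in \cite{BT}, even for
$\beta\N$, and Kuznetsov then proved that a compact space has the property only
if it is finite (\cite{K}). In both cases, nothing is found beyond the
$P$-spaces.

Is that so in general? We shall see that it is not, and we shall describe all
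the other examples. The spectrum of $C(X)$ is an Esakia space if and only if $X$
is basically disconnected and \emph{all but finitely many} of its points are
$P$-points. Equivalently, $X$ consists of a $P$-space $Y$ together with finitely
many points of $\beta Y$ lying outside the realcompactification of $Y$. The
simplest example which is not a $P$-space is $\N\cup\{u\}$, where $u$ is a free
ultrafilter. Spaces with at most one non-$P$-point have been studied before for
other purposes (see \cite[4M]{GJ} and \cite{OH}).

The finiteness condition is obtained by adding up a sequence of disjointly
supported functions, and comparing the result with the sum in which the $n$-th
term is raised to the $n$-th power. The use of growing exponents is taken from
\cite{K}, where it is applied to a grid of clopen sets in a compact space and
combined with a diagonal argument about bounded functions. Here we place one
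term at each of a sequence of maximal ideals, and cancel in the integral domain
lying below that ideal. This works for all rings of fractions of rings of
continuous functions, and it leads to a condition which is also sufficient.

In \cite{BT} it is also asked when the lattice of cozero sets of $X$ is a Heyting
algebra. We do not settle that second question. We show that its answer is
strictly wider than the answer to the first, and we answer it for those
$F$-spaces which are pseudocompact or are $k$-spaces.

\section{Definitions and notation}

Rings are commutative and have a unit. The letters $X$, $X'$ and $Y$ denote
completely regular Hausdorff spaces, and $K$ denotes a compact Hausdorff space.
For $f\in C(X)$ we put $Z(f):=f^{-1}(0)$ and $\coz f:=X\setminus Z(f)$. The
lattice of all cozero sets is $\Coz X$.

The Stone-\v{C}ech compactification $\beta X$ is identified with the space of
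maximal ideals of $C(X)$, a point $x\in X$ corresponding to
$M_x:=\{f: f(x)=0\}$. The realcompactification $\upsilon X$ consists of the
points of $\beta X$ near which every $f\in C(X)$ is bounded
(\cite[Chapters 7 and 8]{GJ}).

\begin{definition}
A point $x\in X$ is a \emph{$P$-point} if every $f\in M_x$ vanishes on a
neighborhood of $x$, and $X$ is a \emph{$P$-space} if all its points are
$P$-points. The space $X$ is \emph{basically disconnected} if every cozero set
has open closure. It is an \emph{$F$-space} if disjoint cozero sets are
completely separated.
\end{definition}

In a $P$-space every zero set is clopen. In a basically disconnected space the
clopen sets form a base, and disjoint cozero sets have disjoint clopen closures.
In particular, such a space is an $F$-space.

For an element $a$ of a ring $A$, let $D(a)$ be the set of prime ideals not
containing $a$. The members of $\LL(A)$ are the finite unions of such sets.
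Recall that $D(a)\cap D(b)=D(ab)$, and that $D(a)\subset D(b)$ if and only if
$a^N\in bA$ for some $N\ge1$.

\begin{definition}
We say that $\Spec A$ is an \emph{Esakia space} if $\LL(A)$ is a Heyting algebra,
that is, if for all $U,V\in\LL(A)$ there is a largest $W\in\LL(A)$ such that
$W\cap U\subset V$.
\end{definition}

\begin{definition}
A ring $A$ is a \emph{p.p.\ ring} if the annihilator $\Ann(a)$ of each $a\in A$
is generated by an idempotent. A maximal ideal of a ring will be called
\emph{exceptional} if it is not a minimal prime ideal.
\end{definition}

We shall work at two levels of generality.

\begin{itemize}
\item \textbf{Situation 1.} $A=S^{-1}C(K)$, where $S$ is any multiplicative
subset of $C(K)$. The set $S$ may contain zero divisors.
\item \textbf{Situation 2.} $A=C(X)$.
\end{itemize}

\noindent\textbf{Examples.}
1. Every ring $A$ with $C^*(X)\subset A\subset C(X)$ falls under Situation~1.
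Indeed, $C^*(X)\cong C(\beta X)$, and we may take for $S$ the set of bounded
functions which are invertible in $A$, since each $f\in A$ is the quotient of
$f/(1+f^2)$ by $1/(1+f^2)$. Thus Situation~2 is a special case of Situation~1.

2. The same quotient shows that Situation~1 covers all uniformly closed
$\Phi$-algebras, because the bounded part of such an algebra is some $C(K)$ and
its elements $\ge1$ are invertible (\cite{HJ}).

3. The ring of germs of continuous functions along a closed subset $H$ of $K$ is
obtained by taking for $S$ the functions with no zero on $H$.

\bigskip

In Situation~1, a function in $C(K)$ and its image in $A$ are denoted by the same
letter, and we say in which ring an equality holds. The ring $A$ is reduced, and
its prime ideals correspond to the prime ideals of $C(K)$ which are disjoint
from $S$. We need two classical facts (\cite[5.5 and Chapter 14]{GJ}).

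\begin{itemize}
\item[(F1)] If a prime ideal of $C(K)$ contains $g$, and $|f|\le|g|$, then it
contains $f$.
\item[(F2)] The prime ideals of $C(K)$ containing a given prime ideal form a
chain. The same is therefore true in $A$.
\end{itemize}

\section{Main results}

We begin with the algebraic characterization.

\begin{theorem}\label{alg}
In Situation 1, $\Spec A$ is an Esakia space if and only if $A$ is a p.p.\ ring
with only finitely many exceptional maximal ideals.
\end{theorem}

Our main result is the solution of the problem of Bezhanishvili and Tressl.

\begin{theorem}\label{main}
For a completely regular Hausdorff space $X$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\Spec C(X)$ is an Esakia space.
\item[\rm(b)] $X$ is basically disconnected, and all but finitely many of its
points are $P$-points.
\item[\rm(c)] There are a $P$-space $Y$ and a finite set
$F\subset\beta Y\setminus\upsilon Y$ such that $X$ is homeomorphic to the
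subspace $Y\cup F$ of $\beta Y$.
\end{itemize}
\end{theorem}

For these spaces, the Heyting algebra determines the ring.

\begin{corollary}\label{real}
Suppose that $\Spec C(X)$ is an Esakia space, and let $X'$ be arbitrary. Then the
lattices $\LL(C(X))$ and $\LL(C(X'))$ are isomorphic if and only if $\upsilon X$
and $\upsilon X'$ are homeomorphic.
\end{corollary}

The next two statements involve the lattice of cozero sets. A subset $B$ of $X$
is called \emph{bounded} if every $f\in C(X)$ is bounded on $B$.

\begin{corollary}\label{coz}
If $\Spec C(X)$ is an Esakia space, then $X$ is an $F$-space and $\Coz X$ is a
Heyting algebra.
\end{corollary}

\begin{prop}\label{bounded}
If $X$ is an $F$-space and $\Coz X$ is a Heyting algebra, then every bounded
subset of $X$ is finite. In particular, $X$ is finite if it is pseudocompact, and
discrete if it is a $k$-space.
\end{prop}

Taken together, they contain the metrizable case of \cite{BT} and the compact
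case of \cite{K}.

\bigskip

\noindent\textbf{Examples.}
1. For $u\in\beta\N\setminus\N$, let $\Sigma_u:=\N\cup\{u\}$. This space
satisfies (c) and is not a $P$-space, so $\LL(C(\Sigma_u))$ is a Heyting algebra
which is not Boolean. There are $2^{\mathfrak c}$ spaces $\Sigma_u$, all of them
realcompact, and each is homeomorphic to at most $\mathfrak c$ of the others. By
Corollary~\ref{real}, they give $2^{\mathfrak c}$ nonisomorphic Heyting algebras.

2. The spectrum of $C^*(\Sigma_u)\cong C(\beta\N)$ is not an Esakia space. Hence,
unlike pseudocomplementation (see \cite{BT}), the Esakia property does not pass
from $C(X)$ to $C^*(X)$.

3. Let $X$ be the topological sum of countably many copies of $\Sigma_u$. It is
basically disconnected. It is also countable, so every open set is a cozero set
and $\Coz X$ is a Heyting algebra. But $X$ has infinitely many non-$P$-points.
Thus the converse of Corollary~\ref{coz} fails, and (a) is not a local property
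of $X$.

\section{Proofs I}

Throughout this section $A$ is as in Situation~1.

\begin{lemma}\label{principal}
Every member of $\LL(A)$ has the form $D(h)$, with $h\in C(K)$ and
$0\le h\le1/2$.
\end{lemma}

\begin{proof}
We have $D(f/s)=D(f)$ for $f\in C(K)$ and $s\in S$. By (F1),
\[
D(f_1)\cup\dots\cup D(f_n)=D(|f_1|+\dots+|f_n|).
\]
Multiplying the last function by a positive constant does not change this set.
\end{proof}

For $A=C(X)$, the following lemma is contained in \cite[5.6]{BT}.

\begin{lemma}\label{pp}
If $\Spec A$ is an Esakia space, then $A$ is a p.p.\ ring.
\end{lemma}

\begin{proof}
It is enough to consider the annihilator in $A$ of a function $f\in C(K)$. Let
$D(h)$ be the largest member of $\LL(A)$ disjoint from $D(f)$, with $h$ as in
Lemma~\ref{principal}. Since $A$ is reduced, $hf=0$ in $A$. Hence $thf=0$ in
$C(K)$ for some $t\in S$.

Define $k\in C(K)$ by $k:=1/|\log h|$ on $\coz h$ and $k:=0$ on $Z(h)$. As $k$
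and $h$ have the same zeros, $tkf=0$ in $C(K)$. Then $D(k)$ is disjoint from
$D(f)$, and so $D(k)\subset D(h)$. This gives $N\ge1$, $s\in S$ and $c\in C(K)$
such that $sk^N=ch$ in $C(K)$. The function $x|\log x|^{2N}$ is bounded on
$(0,1/2]$, so there is a constant $M>0$ with
\[
s^2=c^2h^2|\log h|^{2N}\le Mh\qquad\text{on }\coz h.
\]
Put $w:=\max(s^2-Mh,0)$. Then $wh=0$ and $s^2\le w+Mh$ on all of $K$. By (F1), a
prime ideal of $C(K)$ containing $w$ and $h$ must contain $s$. Therefore no prime
ideal of $A$ contains both, and $1=aw+bh$ for some $a,b\in A$.

Since $wh=0$, the element $e:=bh$ is an idempotent with $eh=h$. Thus $D(e)=D(h)$
and $ef=0$ in $A$. Conversely, if $d\in A$ and $df=0$, then $D(d)\subset D(e)$ by
the choice of $h$. So $d(1-e)$ is nilpotent, and $d\in eA$. We conclude that
$\Ann(f)=eA$.
\end{proof}

Next we record the standard description of the spectrum in the p.p.\ case. For
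$a\in A$, let $e(a)$ be the idempotent such that $\Ann(a)=(1-e(a))A$. For a
maximal ideal $\m$, let $T_\m$ be the set of prime ideals contained in $\m$, and
let $\m^\circ$ be the kernel of the localization map $A\to A_\m$.

\begin{lemma}\label{chains}
Suppose that $A$ is a p.p.\ ring.
\begin{itemize}
\item[\rm(i)] We have $\m^\circ=\{a\in A: e(a)\in\m\}$, and this ideal is the
least element of $T_\m$.
\item[\rm(ii)] The sets $T_\m$ are chains, and they form a partition of
$\Spec A$.
\item[\rm(iii)] If $e$ is an idempotent, then $T_\m\subset D(e)$ when $e\notin\m$,
and $T_\m\cap D(e)=\emptyset$ when $e\in\m$.
\item[\rm(iv)] Given two disjoint finite sets of maximal ideals, some idempotent
lies in no member of the first and in every member of the second.
\end{itemize}
\end{lemma}

\begin{proof}
An element $a$ lies in $\m^\circ$ if and only if $\Ann(a)\not\subset\m$, that is,
if and only if $e(a)\in\m$. Clearly $\m^\circ$ is contained in each member of
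$T_\m$. To see that it is prime, suppose that $sab=0$ with $s\notin\m$. Then
$e(a)sb=0$, so either $e(a)\in\m$ or $b\in\m^\circ$. This proves (i).

Part (ii) follows from (i) and (F2), and (iii) follows from $e(1-e)=0$. If two
maximal ideals contain the same idempotents, then by (i) they contain a common
prime ideal, and by (ii) they are equal. So any two distinct maximal ideals are
separated by an idempotent, and (iv) is obtained by taking Boolean combinations.
\end{proof}

In particular, $\m$ is exceptional if and only if $\m^\circ\ne\m$. Otherwise
$T_\m=\{\m\}$.

\begin{prop}\label{finite}
If $\Spec A$ is an Esakia space, then $A$ has only finitely many exceptional
maximal ideals.
\end{prop}

\begin{proof}
By Lemma~\ref{pp}, $A$ is a p.p.\ ring. Suppose that it has infinitely many
exceptional maximal ideals.

\claim{1}{There are exceptional maximal ideals $\m_n$ and idempotents
$e_n\notin\m_n$, $n\ge1$, such that $e_ne_m=0$ for $n\ne m$.}

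Let $u$ be an idempotent such that $D(u)$ contains infinitely many exceptional
maximal ideals. By Lemma~\ref{chains}(iv), $u$ is a sum of two orthogonal
idempotents $e$ and $u'$, where each of $D(e)$ and $D(u')$ contains an
exceptional maximal ideal. We name them so that $D(u')$ contains infinitely
many. Starting from $u=1$, and repeating the step with $u'$ in place of $u$, we
obtain the required sequence.

\medskip

Write $\q_n:=\m_n^\circ$, and $e_n=a_n/s_n$ with $a_n\in C(K)$ and $s_n\in S$.

\claim{2}{There are $f,g\in C(K)$ and $f_n\in\m_n\setminus\q_n$ such that
$e_ng=f_n$ and $e_nf=f_n^n$ in $A$, for every $n$.}

Take an element of $\m_n\setminus\q_n$, multiply it by $e_n$, and let $f_n$ be
the square of a numerator of the product. Then $f_n$ is a nonnegative function in
$C(K)$, and in $A$ we have
\begin{equation}\label{pieces}
f_n\in e_nA,\qquad f_n\in\m_n\setminus\q_n.
\end{equation}
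These properties are preserved when $f_n$ is multiplied by a unit of $A$.

Fix $m$. For each of the finitely many $n<m$ we have $a_nf_m=0$ in $A$. After
multiplying $f_m$ by the square of a suitable element of $S$, we may therefore
assume that
\[
a_nf_m=0\quad\text{in }C(K)\qquad\text{whenever }n<m.
\]
After multiplying by a positive constant, we may also assume that
$0\le f_m\le2^{-m}$. The series
\[
g:=\sum_{m=1}^\infty f_m,\qquad f:=\sum_{m=1}^\infty f_m^m
\]
converge uniformly on $K$. In $C(K)$ we have $a_ng=\sum_{m\le n}a_nf_m$ and
$a_nf=\sum_{m\le n}a_nf_m^m$. These sums are finite, so we can pass to $A$ and
divide by $s_n$. The claim now follows from (\ref{pieces}) and the orthogonality
of the $e_m$.

\claim{3}{There is no largest $W\in\LL(A)$ with $W\cap D(g)\subset D(f)$.}

Suppose that $W=D(h)$ is the largest such set. For every $n$,
\[
D(e_n)\cap D(g)=D(f_n)=D(f_n^n)=D(e_n)\cap D(f).
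\]
Hence $D(e_n)\subset D(h)$, and consequently $h\notin\m_n$ for every $n$.

On the other hand, $D(hg)\subset D(f)$, so $(hg)^N=cf$ in $A$ for some $N\ge1$ and
$c\in A$. Take $n:=N+1$ and multiply by $e_n$. By Claim~2,
\[
f_n^N\,(h^N-cf_n)=0.
\]
Since $\q_n$ is prime and does not contain $f_n$, we get
$h^N-cf_n\in\q_n\subset\m_n$. But $f_n\in\m_n$, and therefore $h\in\m_n$. This
contradiction proves the claim.

\medskip

Claim~3 contradicts the assumption that $\Spec A$ is an Esakia space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
Necessity is given by Lemma~\ref{pp} and Proposition~\ref{finite}.

Suppose now that $A$ is a p.p.\ ring with finitely many exceptional maximal
ideals. By Lemma~\ref{principal}, we need only consider $U=D(g)$ and $V=D(f)$.
Call a maximal ideal $\m$ \emph{good} if $U\cap T_\m\subset V$, and \emph{bad}
otherwise. Put
\[
W:=V\cup\bigcup_{\m\text{ good}}T_\m .
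\]
Then $W\cap U\subset V$. It remains to prove the following two claims.

\claim{1}{If $W'$ is open and $W'\cap U\subset V$, then $W'\subset W$.}

It suffices to show that $W'\cap T_\m\subset V$ when $\m$ is bad. The sets
$W'\cap T_\m$ and $U\cap T_\m$ are initial segments of the chain $T_\m$, so one of
them contains the other. If $U\cap T_\m\subset W'$, then $\m$ would be good.
Hence $W'\cap T_\m\subset W'\cap U\subset V$.

\claim{2}{$W$ belongs to $\LL(A)$.}

Consider the idempotent $u:=e(g)(1-e(f))$. By Lemma~\ref{chains}(i), $u\notin\m$
if and only if $\m^\circ\in U\setminus V$. So every maximal ideal not containing
$u$ is bad, and every bad ideal containing $u$ is exceptional. In particular, the
set $E$ of bad ideals containing $u$ is finite.

Let $\m\in E$. Then $U\cap T_\m$ is nonempty, so $\m^\circ\in U$. Since $u\in\m$,
it follows that $\m^\circ\in V$, that is, $e(f)\notin\m$. By
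Lemma~\ref{chains}(iv), there is therefore an idempotent $v\in e(f)A$ which lies
in no member of $E$ and in every other exceptional maximal ideal. We show that
\begin{equation}\label{impl}
W=V\cup D\bigl((1-u)(1-v)\bigr)
\end{equation}
by comparing both sides on each chain $T_\m$.

If $\m$ is bad, then $u\notin\m$ or $v\notin\m$. By Lemma~\ref{chains}(iii), both
sides of (\ref{impl}) meet $T_\m$ in $V\cap T_\m$.

If $\m$ is good, then $u\in\m$, and we have to see that $T_\m$ is contained in the
right-hand side. This is clear when $v\in\m$. Suppose that $v\notin\m$. As
$\m\notin E$, the choice of $v$ shows that $\m$ is not exceptional. Also
$e(f)\notin\m$, so $f\notin\m^\circ=\m$. Thus $T_\m=\{\m\}\subset V$.

This proves (\ref{impl}), and with it the claim and the theorem.
\end{proof}

\section{Proofs II}

We now turn to Situation~2, where the results of the previous section apply.

The idempotents of $C(X)$ are the characteristic functions of clopen sets, and
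$\Ann(f)$ consists of the functions vanishing on $\cl\coz f$. By complete
regularity, this gives the well-known fact that $C(X)$ is a p.p.\ ring if and
only if $X$ is basically disconnected. In that case $e(f)$ is the characteristic
function of $\cl\coz f$.

\begin{lemma}\label{points}
Let $X$ be basically disconnected, and let $F$ be the set of its non-$P$-points.
Then $M_p$ is exceptional for every $p\in F$. If $F$ is finite, then $C(X)$ has
no other exceptional maximal ideals.
\end{lemma}

\begin{proof}
If $p\in F$, there is $f\in M_p$ with $p\in\cl\coz f$. Then $e(f)\notin M_p$, so
$f\in M_p\setminus M_p^\circ$ and $M_p$ is exceptional.

Suppose that $F$ is finite, and let $\m$ be a maximal ideal different from all
$M_p$, $p\in F$. By Lemma~\ref{chains}(iv), there is a clopen set $G$ disjoint
from $F$ whose characteristic function $v$ is not in $\m$. Take $f\in\m$. Since
$G$ consists of $P$-points, $G\cap\coz f$ is clopen. Hence the function $g$ equal
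to $1/f$ on this set and to $0$ elsewhere is continuous. We have $f(v-fg)=0$ and
$v-fg\notin\m$, so $f\in\m^\circ$. Thus $\m$ is not exceptional.
\end{proof}

\begin{lemma}\label{zero}
Suppose that $X$ satisfies {\rm(b)} of Theorem~\ref{main}, and let $F$ be the set
of its non-$P$-points. Then $\{p\}$ is a zero set for each $p\in F$, and
$Y:=X\setminus F$ is a dense $P$-space. Moreover, every clopen subset of $Y$ is a
cozero set of $X$.
\end{lemma}

\begin{proof}
Given $p\in F$, take $f\in M_p$ with $p\in\cl\coz f$. The set $\cl\coz f$ is open,
and every zero of $f$ in it is a non-$P$-point. Choose a clopen neighborhood $G$
of $p$ with $G\subset\cl\coz f$ and $G\cap F=\{p\}$. Then $\{p\}=G\cap Z(f)$ is a
zero set. Also $p$ lies in the closure of $G\cap\coz f\subset Y$, so $Y$ is dense.

As $Y$ is open, each function in $C(Y)$ agrees near any given point of $Y$ with a
function in $C(X)$. Hence $Y$ is a $P$-space.

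Finally, $F=Z(k)$ for some $k\in C(X)$. If $E$ is clopen in $Y$, the function
equal to $k$ on $E$ and to $0$ on $X\setminus E$ is continuous, and its cozero
set is $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The equivalence of (a) and (b) follows from Theorem~\ref{alg} and
Lemma~\ref{points}.

Assume (b), and let $F=Z(k)$ and $Y$ be as in Lemma~\ref{zero}. Since $Y$ is a
$P$-space, two completely separated subsets of $Y$ are contained in
complementary clopen subsets of $Y$. These are disjoint cozero sets of $X$, so
their closures in $X$ are disjoint and clopen. Urysohn's extension theorem
(\cite[1.17]{GJ}) then shows that every function in $C^*(Y)$ extends continuously
to $X$. As $Y$ is dense in $X$, we may regard $X$ as a subspace of $\beta Y$
containing $Y$ (\cite[6.7]{GJ}). The function $1/k\in C(Y)$ is unbounded near
each point of $F$, so $F\cap\upsilon Y=\emptyset$. This proves (c).

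Assume (c), with $X=Y\cup F$. The set $Y$ is open in $X$, so its points are
$P$-points of $X$. For $f\in C(X)$, the set $Y\cap\coz f$ is clopen in $Y$, and
therefore its closure in $\beta Y$ is open. Since $Y$ is dense,
\[
\cl_X\coz f=X\cap\cl_{\beta Y}(Y\cap\coz f),
\]
which is open in $X$. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{real}]
If $\upsilon X$ and $\upsilon X'$ are homeomorphic, then $C(X)$ and $C(X')$ are
isomorphic, and so are the lattices. For the converse, let $F$ be the finite set
of non-$P$-points of $X$.

\medskip
\noindent\textbf{Claim.} \emph{The space $\upsilon X$ is the union of $F$ and the
set of $P$-points of $\beta X$.}
\smallskip

Of course $F\subset\upsilon X$. Take $q\in\beta X\setminus F$. If
$q\notin\upsilon X$, some $f\in C(X)$ is unbounded near $q$. The extension of
$1/(1+|f|)$ to $\beta X$ vanishes at $q$ and at no point of the dense set $X$.
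Hence $q$ is not a $P$-point of $\beta X$.

Conversely, suppose that $q$ is not a $P$-point of $\beta X$. Choose
$f\in C(\beta X)$ with $f(q)=0$ and $q\in\cl_{\beta X}\coz f$. Multiplying by a
function equal to $1$ near $q$ and to $0$ near $F$, we may assume that $f$
vanishes on a neighborhood of $F$. All the points of $X\setminus F$ are
$P$-points of $X$, so $G:=X\cap\coz f$ is clopen in $X$. The function equal to
$1/f$ on $G$ and to $0$ on $X\setminus G$ belongs to $C(X)$ and is unbounded near
$q$. Hence $q\notin\upsilon X$, and the claim is proved.

\medskip

Suppose now that the two lattices are isomorphic. Then $\Spec C(X')$ is also an
Esakia space, and by Stone duality the two spectra are homeomorphic. A
homeomorphism between spectra preserves inclusions of prime ideals in both
directions. It therefore restricts to a homeomorphism of $\beta X$ onto
$\beta X'$ which matches the exceptional maximal ideals. By Lemma~\ref{points}
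and the claim, applied to both spaces, it maps $\upsilon X$ onto $\upsilon X'$.
\end{proof}

For the last two proofs, let $U$ be a cozero set and $Z$ a zero set. Since the
cozero sets form a base, the union of all cozero sets $W$ with
$W\cap U\subset X\setminus Z$ is $X\setminus\cl(U\cap Z)$. Consequently $\Coz X$
is a Heyting algebra if and only if
\begin{equation}\label{heyting}
\cl(U\cap Z)\text{ is a zero set, for every cozero set $U$ and every zero set $Z$.}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{coz}]
By Theorem~\ref{main}, $X$ is basically disconnected, and hence an $F$-space. Let
$F$ and $Y$ be as in Lemma~\ref{zero}. Given $U$ and $Z$ as in (\ref{heyting}),
the set $U\cap Z\cap Y$ is clopen in $Y$. It is then a cozero set of $X$, and its
closure is clopen. The set $\cl(U\cap Z)$ is the union of this clopen set and
finitely many points of $F$, each of which is a zero set. Thus (\ref{heyting})
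holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounded}]
If $U$ is a cozero set, then so is $V:=X\setminus\cl U$, by (\ref{heyting}). As
$X$ is an $F$-space, $U$ and $V$ have disjoint closures, so $V$ is closed. Hence
$X$ is basically disconnected.

Suppose that $B$ is an infinite bounded subset of $X$. Splitting clopen sets as
in Claim~1 of Proposition~\ref{finite}, we find pairwise disjoint clopen sets
$U_n$, $n\in\N$, each meeting $B$. For $I\subset\N$, put
$C_I:=\cl\bigcup_{n\in I}U_n$. These sets are clopen, and $C_I\cap C_J=\emptyset$
when $I\cap J=\emptyset$. Also,
\[
Z:=C_\N\setminus\bigcup_{n\in\N}U_n
\]
is a zero set.

\medskip
\noindent\textbf{Claim.} \emph{Let $I$ be infinite, and for each $n\in I$ let
$O_n\subset U_n$ be an open set meeting $B$. Then the family $(O_n)_{n\in I}$ has
a cluster point in $C_I\cap Z$.}
\smallskip

Choose $\varphi_n\in C(X)$ vanishing off $O_n$ and taking the value $n$ at some
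point of $B$. If the family were locally finite, $\sum_{n\in I}\varphi_n$ would be
continuous and unbounded on $B$. So the family has a cluster point. This point
lies in $C_I$, and it lies in no $U_m$, because $U_m$ meets at most one $O_n$.
The claim is proved.

\medskip

Split $\N$ into infinite sets $I_1,I_2,\dots$, and consider the cozero set
$U:=\bigcup_kC_{I_k}$. By (\ref{heyting}), $\cl(U\cap Z)=Z(h)$ for some $h\ge0$
in $C(X)$.

For each $k$ there is $n_k\in I_k$ such that $h<1/k$ at some point of
$U_{n_k}\cap B$. Otherwise the claim, applied to the sets $U_n\cap\{h>1/(2k)\}$,
$n\in I_k$, would give a point of $U\cap Z$ at which $h$ is positive.

Let $J:=\{n_k:k\ge1\}$. Applying the claim to the sets $U_{n_k}\cap\{h<1/k\}$, we
obtain a point $x\in C_J$ with $h(x)=0$. However, $C_J\cap C_{I_k}=U_{n_k}$ for
every $k$, so the open set $C_J$ is disjoint from $U\cap Z$. Therefore
$x\notin\cl(U\cap Z)=Z(h)$, which is a contradiction.

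Thus all bounded subsets of $X$ are finite. The last assertion follows, since a
pseudocompact space is a bounded subset of itself, and a Hausdorff $k$-space
whose compact subsets are finite is discrete.
\end{proof}

\end{document}
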